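\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hP}{\widehat{\Phi}}
\newcommand{\eps}{\varepsilon}
\renewcommand\theta{\vartheta}
\renewcommand\phi{\varphi}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\Mp{\operatorname{Mp}_2}
\newcommand\lap{\operatorname{div}\operatorname{grad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Mock Maass theta functions of arbitrary signature and eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Zwegers's mock Maass theta functions are attached to binary quadratic forms and have Laplace eigenvalue $1/4$. We extend them, with their modular completions, to every signature and every eigenvalue. For periodic coefficients we show that they are modular if and only if their shadow vanishes. We also show that, after raising the weight, every congruence Maass cusp form is a finite sum of them.
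\end{abstract}
\maketitle

\section{Introduction}
Andrews, Dyson and Hickerson \cite{ADH} wrote Ramanujan's function $\sigma$ as a sum over the lattice points of a cone,
\begin{equation}\label{sigma}
\sigma(q)=\sum_{n\geq0}\ \sum_{|j|\leq n}(-1)^{n+j}(1-q^{2n+1})\,q^{n(3n+1)/2-j^2},
\end{equation}
and Cohen \cite{cohen} recognized its coefficients as the positive Fourier coefficients of a Maass waveform. Zwegers \cite{zwegers} explained this by a general construction. To a quadratic form of signature $(1,1)$ and a cone he attaches an eigenfunction $\Phi$ of the Laplace operator, with eigenvalue $1/4$, and a modular function $\hP$. If the form does not vanish on the lattice coset that is summed over, then $\hP-\Phi$ consists of one term for each wall of the cone. When a symmetry makes these terms cancel, $\Phi$ is a Maass waveform.

This theory has been applied to many $q$-series \cite{KRW,BLR,BN,BCN}, and the contribution of the zero vector is included in \cite{BN}. Li and Roehrig \cite{LR}, following the approach of Funke and Kudla \cite{FK}, interpret $\hP$ as the integral of Siegel's theta function over a segment. For anisotropic forms they also construct a modular function belonging to a single wall. These papers deal with binary forms and the eigenvalue $1/4$, and they use the cancellation as a sufficient condition for modularity. In higher rank there is the classical theta lift \cite{maass,shintani}, where one integrates an automorphic form over a whole fundamental domain. There the region cannot be chosen freely, and from rank five on it is never compact.

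Three questions remain. Does the construction exist for other signatures and eigenvalues? Exactly when is $\Phi$ modular? Which Maass waveforms are obtained? We construct $\Phi$ and $\hP$ for every indefinite form, every complex eigenvalue and every compact polytope, with no condition on isotropic vectors. We prove that for periodic coefficients the cancellation of the wall terms is necessary for modularity, on any subgroup of finite index and with any unitary multiplier system. Finally we prove that, up to raising the weight, all congruence Maass cusp forms occur. For instance, every such form $y^{1/2}\sum a(l)K_\mu(2\pi|l|y)e^{2\pi ilx}$ of weight $0$ satisfies an identity like \eqref{sigma}:
\begin{equation}\label{identity}
\sum_{l>0}l\,a(l)\,q^l=\sum_{j}\ \sideset{}{^*}\sum_{\nu\in C_j}m_j(\nu)f_j(\R\nu)\,q^{\nu_0^2-\nu_1^2-\dots-\nu_5^2}.
\end{equation}
Here the $C_j$ are the cones over finitely many compact polytopes in hyperbolic $5$-space, the $f_j$ are Laplace eigenfunctions on that space, and the $m_j$ are periodic functions on a lattice. The star means that $\nu=0$ is omitted and that boundary points are weighted by their solid angle.

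Section \ref{results} contains the definitions and the three theorems. The completion is established in section \ref{conv}. Section \ref{sections} gives estimates for sections of a polytope, from which we derive the criterion for modularity in section \ref{proofconv}. After an example in section \ref{example}, we obtain all cusp forms in section \ref{family}.

\section{Definitions and statement of results}\label{results}
Let $A$ be an integral symmetric matrix of signature $(r,s)$, with $r,s\geq1$ and size $n=r+s$. We put $Q(\nu)=\frac12\nu^tA\nu$, $B(\nu,\nu')=\nu^tA\nu'$, $e(x)=e^{2\pi ix}$, $\tau=x+iy$ and
\[
k=\frac{r-s}2,\qquad \lambda_0=\frac n4\Bigl(1-\frac n4\Bigr),\qquad \Delta_k=-y^2(\partial_x^2+\partial_y^2)+iky\partial_x.
\]
Weight $k$ refers to the automorphy factor $((c\tau+d)/|c\tau+d|)^k$. A \emph{congruence} form transforms on some $\Gamma(4N)$ with the $2k$-th power of the theta multiplier. We fix $\lambda=\frac14-\mu^2\in\C$.

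Let $D$ be the space of negative definite $s$-dimensional subspaces of $\R^n$. Choose real coordinates $\nu=(\alpha,\beta)\in\R^r\times\R^s$ with $Q(\nu)=|\alpha|^2-|\beta|^2$. Each $z\in D$ is the graph $\{(Z\beta,\beta)\}$ of an $r\times s$ matrix $Z$ of operator norm less than $1$. We use the invariant metric that equals $\sum dZ_{ij}^2$ at $Z=0$, and set
\[
\Delta_D=\lambda_0-\tfrac14\lap.
\]
The minors of $Z$, including the empty minor $1$, are the Pl\"ucker coordinates of $z$. A \emph{wall} is the zero set of a non-zero real linear combination $L$ of them. A \emph{polytope} is a compact set $P=\{z\in D\mid L_i\geq0\text{ for all }i\}$, given by finitely many such $L_i$, which is the closure of its interior. These notions do not depend on the coordinates, and for $s=1$ we get the compact convex polytopes of hyperbolic space. Up to a set of codimension two, the boundary of $P$ is a finite disjoint union of smooth semialgebraic pieces of walls. We call these the \emph{faces}, and write $\partial$ for the outward normal derivative.

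Throughout, $f$ is a solution of $\Delta_Df=\lambda f$ near $P$, and $m$ is a bounded function on $\R^n$ supported on finitely many cosets of $\Z^n$. We call $m$ \emph{periodic} if for some $N$ it is supported on $N^{-1}\Z^n$ and invariant under $N\Z^n$.

Put $D_\nu=\{z\mid z\perp\nu\}$ if $Q(\nu)>0$ and $D_\nu=\{z\mid\nu\in z\}$ if $Q(\nu)<0$. For $z\in D_\nu$ let $w_\nu(z)$ be the proportion of the unit normals to $D_\nu$ at $z$ whose geodesic has an initial segment in $P$. So $w_\nu$ is $1$ in the interior of $P$ and $0$ outside $P$.

\begin{definition}
Let $I(\nu)=\int_{D_\nu}w_\nu f$, and for $\pm l>0$ let
\[
\W_l(y)=(4|l|)^{-n/4}\pi^{\mp k/2}\,W_{\pm k/2,\mu}(4\pi|l|y),
\]
where $W$ is the Whittaker function. The mock Maass theta function is
\[
\Phi_m^{P,f}(\tau):=\delta_{\lambda,\lambda_0}\,m(0)\,y^{n/4}\int_Pf+\sum_{Q(\nu)\neq0}m(\nu)\,I(\nu)\,\W_{Q(\nu)}(y)\,e(Q(\nu)x).
\]
\end{definition}
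Whittaker's equation gives $\Delta_k\Phi_m^{P,f}=\lambda\Phi_m^{P,f}$.

\begin{definition}
For $z\in D$ write $\nu=\nu_++\nu_-\in z^\perp\oplus z$. Put $M_\nu(z)=Q(\nu_+)-Q(\nu_-)$ and $g_\nu(y,z)=y^{n/4}e^{-2\pi yM_\nu(z)}$. We define
\[
\Theta_m(\tau,z):=\sum_\nu m(\nu)g_\nu(y,z)e(Q(\nu)x),\qquad \hP_m^{P,f}(\tau):=\int_Pf(z)\Theta_m(\tau,z)\,dz.
\]
\end{definition}
Since $\Theta_m$ is Siegel's theta function, the transformation laws of $\hP$ are classical \cite{siegel,borcherds}. For $a,b\in\R^n$ write $\hP_{a,b}$ when $m$ is $e(B(\nu,b))$ on $a+\Z^n$ and zero elsewhere. With $A^*$ the diagonal of $A$,
\begin{align*}
\hP_{a,b}(\tau+1)&=e\bigl(-Q(a)-\tfrac12B(A^{-1}A^*,a)\bigr)\,\hP_{a,a+b+\frac12A^{-1}A^*}(\tau),\\
\hP_{a,b}(-1/\tau)&=\Bigl(\frac{-i\tau}{|\tau|}\Bigr)^k\frac{e(B(a,b))}{\sqrt{|\det A|}}\sum_{p\in A^{-1}\Z^n/\Z^n}\hP_{-b+p,a}(\tau).
\end{align*}
For periodic $m$ the function $\hP_m^{P,f}$ is a congruence form of weight $k$, and the metaplectic group $\Mp(\Z)$ acts by changing $m$ into other periodic functions.

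\begin{remark}
Let $r=s=1$ and $f=1$. Then $\lambda=1/4$, $P$ is a segment from $\R c_1$ to $\R c_2$ with $B(c_1,c_2)<0$, and $\W_l(y)=y^{1/2}K_0(2\pi|l|y)$. For $Q(\nu)>0$ we have $I(\nu)=\frac12[1-\sgn(B(\nu,c_1)B(\nu,c_2))]$, and for $Q(\nu)<0$ the same holds with the perpendicular vectors. So we recover the functions of \cite{zwegers}.
\end{remark}

On the coefficient of $e(lx)$ the operator $\Delta_k$ acts as
\[
\mathcal D_l=-y^2\partial_y^2+4\pi^2l^2y^2-2\pi kly.
\]
Let $\mathcal K_l(y,t)$ be the solution of $(\mathcal D_l-\lambda)\mathcal K_l=0$ with value $0$ and derivative $1$ at $y=t$. For a face $S$ we put
\[
\theta_\nu^S(y):=\frac14\int_S(g_\nu\,\partial f-f\,\partial g_\nu),\qquad
\phi_\nu^S(y):=\int_y^\infty\mathcal K_{Q(\nu)}(y,t)\,\theta^S_\nu(t)\,\frac{dt}{t^2}\quad(\nu\neq0).
\]
We let $\phi_0^S$ be $\theta_0^S/(\lambda_0-\lambda)$ if $\lambda\neq\lambda_0$, and zero otherwise. Finally $\theta_m^S(\tau):=\sum_\nu m(\nu)\theta_\nu^S(y)e(Q(\nu)x)$, and $\phi_m^S$ is formed in the same way. Both depend only on $m$ and on $f$ and $\partial f$ along the one face $S$.

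\begin{theorem}\label{split}
All these series and integrals converge absolutely, and
\[
\hP_m^{P,f}=\Phi_m^{P,f}+\sum_S\phi_m^S,\qquad(\Delta_k-\lambda)\hP_m^{P,f}=\sum_S\theta_m^S,
\]
where $S$ runs through the faces of $P$.
\end{theorem}

We call $(\Delta_k-\lambda)\hP$ the \emph{shadow}. It is the only obstruction to modularity.

\begin{theorem}\label{converse}
Let $\Phi=\sum_j\Phi_{m_j}^{P_j,f_j}$ be a finite sum with periodic $m_j$, let $\hP=\sum_j\hP_{m_j}^{P_j,f_j}$, and let $\theta$ be the shadow. The following are equivalent.
\begin{enumerate}
\item[(i)] For some solution $c(y)$ of $\mathcal D_0c=\lambda c$, the function $\Phi+c$ transforms with weight $k$ on a subgroup of finite index in $\operatorname{SL}_2(\Z)$, with a unitary multiplier system.
\item[(ii)] $\theta=0$.
\item[(iii)] $\Phi=\hP$.
\end{enumerate}
If they hold, $\Phi$ is a congruence Maass form, and it is a cusp form if $\lambda\neq\lambda_0$.
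\end{theorem}
In particular $\Phi=0$ implies $\hP=0$. So the completion depends only on the function $\Phi$, and not on the way it is written as a sum.

\begin{theorem}\label{all}
Let $Q$ be any form of signature $(n-1,1)$ with $n\geq6$, and let $\lambda$ be different from $\lambda_0$ and $\frac k2(1-\frac k2)$. Then the sums $\Phi$ that satisfy the conditions of Theorem \ref{converse} are exactly the congruence Maass cusp forms of weight $k=\frac n2-1$ and eigenvalue $\lambda$.
\end{theorem}

\begin{remark}
A cusp form of this weight has $\lambda\geq\frac k2(1-\frac k2)>\lambda_0$, with equality only if it comes from a holomorphic form. The raising operator $R_k=iy\partial_x+y\partial_y+\frac k2$ is injective on cusp forms of weight $k\geq0$. So the theorem covers every congruence Maass cusp form of weight in $\frac12\Z_{\geq0}$, after at most one application of $R_k$. Negative weights follow from $\tau\mapsto-\overline\tau$.

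For $l<0$ the operator $R_0$ sends $y^{1/2}K_\mu(2\pi|l|y)e(lx)$ to $\frac4\pi\lambda|l|\,\W_l(y)e(lx)$, with $\W_l$ taken in signature $(5,1)$. There $D_\nu$ is a point when $Q(\nu)<0$. Hence \eqref{identity}, for a form $F$ of weight $0$, follows by applying the theorem to $R_0(F(-\overline\tau))$.

For other quadratic forms Theorem \ref{converse} still decides whether a given $\Phi$ is modular, but we do not determine which cusp forms occur.
\end{remark}

\section{Convergence and proof of Theorem \ref{split}}\label{conv}
Near $P$ we have $M_\nu(z)\asymp\|\nu\|^2$ uniformly, which settles the convergence of $\hP$ and $\theta_m^S$. The set $D_\nu$ is given by the affine equation $Z^t\alpha=\beta$ or $Z\beta=\alpha$, so $I$ is bounded. On $D_\nu$ we have $M_\nu=|Q(\nu)|$, so $I(\nu)\neq0$ forces $|Q(\nu)|\asymp\|\nu\|^2$. Hence $\Phi$ converges and is $O(y^C+y^{-C})$ for some $C$.

Write $l=Q(\nu)$ and take coordinates in which $z$ is $Z=0$. The hyperbolic rotations in the $(\alpha_i,\beta_j)$-planes move $z$ along $rs$ orthonormal geodesics. Along these the first two derivatives of $M_\nu$ are $\pm4\alpha_i\beta_j$ and $4(\alpha_i^2+\beta_j^2)$. Therefore
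\begin{equation}\label{grad}
|\operatorname{grad}M_\nu|^2=4(M_\nu^2-l^2),\qquad \lap M_\nu=2nM_\nu-4kl.
\end{equation}
This gives the well-known identity $\mathcal D_lg_\nu=\Delta_Dg_\nu$ (compare \cite{shintani}), and by Green's formula
\begin{equation}\label{green}
(\mathcal D_l-\lambda)\int_Pfg_\nu=\sum_S\theta_\nu^S.
\end{equation}
Summing over $\nu$ proves the second formula of the theorem. Equation \eqref{green} also proves the first formula for the term $\nu=0$.

For $l\neq0$ the submanifold $D_\nu$ is totally geodesic, of codimension $\kappa=s$ if $l>0$ and $\kappa=r$ if $l<0$. Its normal geodesics give polar coordinates on $D$; let $\varrho$ be the distance to $D_\nu$. A normal geodesic comes from a hyperbolic rotation in a plane containing $\nu$, which moves only one vector of an orthogonal basis of $z$. So $M_\nu=|l|\cosh2\varrho$, and the Pl\"ucker vector of $z$ has the form $\zeta\cosh\varrho+\zeta'\sinh\varrho$. In particular, \emph{a normal geodesic either lies in a given wall or meets it at most once}. From \eqref{grad} we get $\lap\varrho=(\kappa-1)\coth\varrho+(n-\kappa-1)\tanh\varrho$, so the volume element is
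\[
(\sinh\varrho)^{\kappa-1}(\cosh\varrho)^{n-\kappa-1}\,d\varrho\,d\sigma,
\]
with $d\sigma$ the measure on the unit normal bundle.

\begin{lemma}\label{face}
Uniformly in $\nu$ with $Q(\nu)\neq0$,
\[
\int_{S\cap\{0<\varrho\leq1\}}\bigl(\varrho^{3/2-\kappa}+\varrho^{1-\kappa}|\partial\varrho|\bigr)\ll1.
\]
\end{lemma}
\begin{proof}
The set $P\cap\{\varrho\leq t\}$ is covered by $O(t^{\kappa-rs})$ balls of radius $t$. In each of them an algebraic hypersurface of bounded degree has area $O(t^{rs-1})$. So $S\cap\{\varrho\leq t\}$ has area $O(t^{\kappa-1})$, and summing over dyadic $t$ bounds the first term. The second term is comparable to the pull-back of $d\sigma$ to $S$. The projection from $S$ to the unit normal bundle is injective where $\partial\varrho\neq0$, and its image has bounded measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Let $y$ and $\pm l>0$ be bounded away from zero, and let $t\geq y$. The equation $(\mathcal D_l-\lambda)u=0$ has solutions asymptotic to $y^{\pm k/2}e^{-2\pi|l|y}$ and $y^{\mp k/2}e^{2\pi|l|y}$. Scaling to $|l|=1$, we get
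\[
\mathcal K_l(y,t)\ll(y/t)^{\pm k/2}e^{2\pi|l|(t-y)}.
\]
Since $\frac n4\mp\frac k2=\frac\kappa2$, it follows that
\begin{equation}\label{phibound}
\phi_\nu^S(y)\ll y^{\pm k/2}e^{-2\pi|l|y}\int_S\int_y^\infty t^{\kappa/2-2}(1+t|\partial M_\nu|)\,e^{-4\pi|l|t\sinh^2\varrho}\,dt.
\end{equation}
Even with $4\pi$ replaced by $2\pi$, the inner integral is
\[
\ll1+\varrho^{3/2-\kappa}+|l|^{1/2}\cosh\varrho\,(\sinh\varrho)^{1-\kappa}|\partial\varrho|\qquad(\varrho>0).
\]
The part of $S$ where $\varrho=0$ matters only if $\kappa=1$, and there $\partial M_\nu=0$ and the inner integral is bounded. By Lemma \ref{face} the double integral converges and is polynomially bounded in $\nu$. The unused half of the exponent, together with $e^{-2\pi|l|y}$, is at most $e^{-\pi yM_\nu}$. So the terms with $|l|\geq1$ are absolutely summable.

For $|l|\leq1$, Gronwall's inequality gives $\mathcal K_l(y,t)\ll e^{C(t-y)}$, while $\theta_\nu^S(t)\ll e^{-c\|\nu\|^2t}$. This handles all but finitely many of these terms. The remaining integrals converge by \eqref{phibound} or, if $l=0$, because $\mathcal K_0$ grows polynomially.

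By construction $(\mathcal D_l-\lambda)\phi_\nu^S=\theta_\nu^S$. So, by \eqref{green}, the function $\int_Pfg_\nu-\sum_S\phi_\nu^S$ solves the homogeneous equation. As in \cite{LR}, we identify it by letting $y\to\infty$. If $l=0$ and $\nu\neq0$ it decays exponentially, so it is zero. If $l\neq0$, then \eqref{phibound} shows $\phi_\nu^S=o(\W_l)$. Polar coordinates, the substitution $\varrho\mapsto\varrho/\sqrt y$ and dominated convergence give
\[
\int_Pfg_\nu=(I(\nu)+o(1))\,y^{n/4}(4|l|y)^{-\kappa/2}e^{-2\pi|l|y}=(I(\nu)+o(1))\,\W_l(y).
\]
So the solution is $I(\nu)\W_l$, as required.
\end{proof}

\section{Sections of a polytope}\label{sections}
For Theorem \ref{converse} we need to know how smooth $I$ is. Let $u$ be smooth near $P$. For $\alpha\neq0$ put
\[
h^u(\alpha,\beta)=\int_Pu(Z)\,\delta(\beta-Z^t\alpha)\,dZ,
\]
that is, $|\alpha|^{-s}$ times the Euclidean integral of $u$ over $P\cap\{Z^t\alpha=\beta\}$. This function is locally bounded and homogeneous of degree $-s$.

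Call $\nu$ \emph{exceptional} if some $L_i$ vanishes identically on $\{Z^t\alpha=\beta\}$. If we view $L_i$ as an alternating $s$-form, this says $B(\nu,\cdot)\wedge L_i=0$. So the exceptional vectors lie in finitely many subspaces of dimension at most $s$. Away from them $h^u$ is continuous. At exceptional vectors we allow $h^u$ to be redefined, provided that it stays Borel measurable, locally bounded and homogeneous.

Let $\nabla_{t,j}h$ be $h$ minus its translate by $t$ in the variable $\beta_j$. From now on $T$ is a large power of $2$. For a constant $C$ and an integer $N$ set
\[
E_T(\nu)=\sup\bigl\{|\nabla_{t,j}^Nh^u(\nu')|\ :\ 1\leq j\leq s,\ |t|\leq C/T,\ |\nu'-\nu|\leq C/T\bigr\}.
\]

\begin{lemma}\label{smooth}
Let $\eps>0$, let $N$ be large in terms of $\eps$ and $n$, and let $\Omega\subset\{\alpha\neq0\}$ be compact. Then $\int_\Omega E_T\ll T^{-r+\eps}$.
\end{lemma}
\begin{proof}
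The points within $O(1/T)$ of an exceptional vector contribute $O(T^{-r})$. For the other points the supremum is an essential supremum, so we may ignore null sets. Put $\eps'=\eps/2r$.

Fix $j$, let $Z_j$ be the $j$-th column of $Z$, and let $w\in\R^{r(s-1)}$ collect the other entries. Each $L_i$ is affine in $Z_j$. So the slice of $P$ at fixed $w$ is a compact open subset of a convex polyhedron, and hence a convex polytope. Barycentric subdivision cuts it into a bounded number of simplices, whose vertices are semialgebraic functions of $w$. We separate the vertices by a fixed partition of unity on the standard simplex. The integral over $Z_j$ then becomes a sum of boundedly many terms
\begin{equation}\label{corner}
|\det(e_1,\dots,e_r)|\int_{[0,\infty)^r}u_1(b)\,\delta\Bigl(\beta_j-\alpha\cdot\bigl(v+\textstyle\sum_ib_ie_i\bigr)\Bigr)db.
\end{equation}
Here $v$ and the $e_i$ are bounded semialgebraic functions of $w$, and $u_1$ is supported in $[0,1]^r$, with uniformly bounded derivatives on $[0,\infty)^r$. By a smooth dyadic partition into $O((\log T)^r)$ pieces we may assume, for each $i$, that either $b_i\asymp d_i$ with $d_i>1/T$, or $0\leq b_i\leq2d_i$ with $d_i=1/T$. We treat one piece.

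Suppose first that $d_i|\alpha\cdot e_i|>T^{\eps'-1}$ for some $i$. Then $d_i>1/T$, so the integrand is smooth in $b_i$ on the whole real line. Eliminating $b_i$ with the delta function, we see that the $N$-th derivative of \eqref{corner} in $\beta_j$ is $O(T^{(1-\eps')(N+1)})$. Its $N$-th difference is $O(T^{1-\eps'N})=O(T^{-r})$, and this bound survives the integration over $w$.

Otherwise put $G=(1+T^2\sum_id_i^2e_ie_i^t)^{-1/2}$. This symmetric matrix has eigenvalues $1/T\ll\sigma_i\leq1$, and on the domain of integration
\begin{equation}\label{ellipsoids}
|G^{-1}\alpha|\ll T^{\eps'},\qquad|G(Z_j-v)|\ll1/T.
\end{equation}
The points $(w,v,G)$ form a bounded semialgebraic set of dimension at most $r(s-1)$, whose complexity does not depend on $T$ or the $d_i$. Such a set is covered by $O(T^{r(s-1)})$ balls of radius $1/T$ \cite[Chapter 5]{YC}. Since $\|G^{-1}\|\ll T$, the conditions \eqref{ellipsoids} stay true, with larger constants, if we freeze $v$ and $G$ within one ball. The two ellipsoids in \eqref{ellipsoids} are then covered by $O(\prod_iT^{1+\eps'}\sigma_i)$ and $O(\prod_i\sigma_i^{-1})$ balls of radius $1/T$.

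So all pairs $(Z,\alpha)$ of this second kind lie in $O(T^{rs+r\eps'})$ balls of radius $1/T$. The ball around $(Z_0,\alpha_0)$ contributes $O(T^{s-rs})$ to $E_T(\nu)$, and it does so only if $\nu$ is within $O(1/T)$ of $(\alpha_0,Z_0^t\alpha_0)$. The total contribution to the integral is $O(T^{s-n+r\eps'})=O(T^{-r+\eps/2})$.
\end{proof}

\begin{lemma}\label{approx}
Let $\chi\in C_c^\infty(\{Q>0\})$, $\phi=\chi h^u$, $\eps>0$ and $N_0\geq0$. There is a $K\in C_c^\infty(\R^s)$ with integral $1$ such that the functions
\[
\phi_T=\chi h^u_T,\qquad h^u_T(\alpha,\beta)=\int_Pu(Z)\,T^sK(T(\beta-Z^t\alpha))\,dZ,
\]
have the following properties.
\begin{enumerate}
\item[(a)] The Fourier transform of $\phi_T$ has $L^1$-norm $O(T^\eps)$.
\item[(b)] There are numbers $c_U\geq0$, for $U\in T^{-1}\Z^n$, vanishing outside a fixed bounded set, such that on $U+[-1/T,1/T]^n$
\[
|\phi-\phi_T|\leq c_U,\qquad|\partial^i(\phi_{2T}-\phi_T)|\leq c_UT^{|i|}\quad(|i|\leq N_0),
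\]
and $\sum_{j\leq TQ(U)<j+1}c_U\ll T^{s-1+\eps}$ uniformly in $j\in\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\rho\in C_c^\infty(\R)$ with integral $1$ and put $A_{T,j}=1-\int\rho(t)\nabla^N_{t/T,j}\,dt$. This is convolution in $\beta_j$ with a smooth kernel of width $O(1/T)$. Define $K$ by $h_T^u=\prod_jA_{T,j}^2h^u$.

The functions $(1-A_{T,j})h^u$ and $(A_{2T,j}-A_{T,j})h^u$ are $O(E_T)$. We telescope over $j$ and factor the differences of squares, letting derivatives fall on the remaining smooth kernels. For $C$ large this bounds $h^u-h_T^u$ and $T^{-|i|}\partial_\beta^i(h^u_{2T}-h_T^u)$ by $O(E_T(U))$ near $U$. Derivatives in $\alpha$ reduce to these, because $\partial_{\alpha_i}h_T^u=-\sum_j\partial_{\beta_j}h_T^{Z_{ij}u}$. So near the support of $\chi$ we can take for $c_U$ a multiple of $E_T(U)$, summed over finitely many densities $u$.

Let $E_T'$ be defined with a larger $C$. By homogeneity $E_T(U)\ll E'_T(t\nu)$ for $1\leq t\leq2$ and $|\nu-U|\leq1/T$. Averaging over $t$ and $\nu$ bounds the sum in (b) by $T^{n-1}\int_\Omega E_T'$ for a compact $\Omega$. Now (b) follows from Lemma \ref{smooth}.

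For (a), Fourier inversion gives
\[
h_T^u(\alpha,\beta)=\iint\widehat K(\xi/T)\,h^*(\xi,\xi')\,e(\xi\cdot\beta-\xi'\cdot\alpha)\,d\xi\,d\xi',
\]
with $h^*(\xi,\xi')=\int_Pu(Z)\delta(\xi'-Z\xi)dZ$. This function is homogeneous of degree $-r$ and supported in $|\xi'|\leq|\xi|$. Lemma \ref{smooth} applies to it with $r$ and $s$ interchanged. Since $\alpha\neq0$ on the support of $\chi$, we can write $\chi=\sum_i(1-e(c\alpha_i))^N\chi_i$ with $\chi_i\in C_c^\infty$ and $c>0$ small. The factor $(1-e(c\alpha_i))^N$ replaces $h^*$ by an $N$-th difference of step $c$ in $\xi'_i$. After rescaling, Lemma \ref{smooth} shows that this difference has $L^1$-norm $O(R^{n-r}R^{-s+\eps})=O(R^\eps)$ on $|\xi|\asymp R$. Summing over dyadic $R$ against the rapidly decreasing $\widehat K(\xi/T)$ gives (a).
\end{proof}

\section{Proof of Theorem \ref{converse}}\label{proofconv}
It is clear that (iii) implies (i). Assume (ii). Then the coefficient of each $e(lx)$ in $\theta$ vanishes. For $l=0$ the terms with $\nu=0$ and those with $\nu\neq0$ cancel separately, since only the latter decay exponentially. Integrating against $\mathcal K_l$, we see that the $\phi^S_{m_j}$ add up to zero, which is (iii). The same argument applies to all $\Mp(\Z)$-translates of $\hP$. So for $\lambda\neq\lambda_0$ there is no constant term at any cusp.

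It remains to deduce (ii) from (i). Replacing $Q$ by $-Q$ and $\tau$ by $-\overline\tau$ if necessary, we assume $r\geq s$. The idea is that on long horocycles the positive part of $\Phi$ is close to a smooth theta series, and that these horocycles equidistribute. For similar treatments of theta sums with a sharp cut-off, see \cite{CM,MW}.

Let $\omega$ be the Weil representation of $G=\Mp(\R)$ on the Schwartz space of $\R^n$ (see \cite{shintani}). Let $n_x,a_y\in G$ be the standard elements acting by $\tau\mapsto\tau+x$ and $\tau\mapsto y\tau$. Put $\Theta_m(g;\phi)=\sum_\nu m(\nu)\,\omega(g)\phi(\nu)$, so that
\begin{equation}\label{horo}
\Theta_m(n_xa_y;\phi)=y^{n/4}\sum_\nu m(\nu)\,\phi(\sqrt y\nu)\,e(Q(\nu)x).
\end{equation}
We also use \eqref{horo} for bounded $\phi$ of compact support. If $m$ is periodic and $\gamma\in\Mp(\Z)$, then $\Theta_m(\gamma g;\phi)=\Theta_{m'}(g;\phi)$, with $m'$ in a finite set of periodic functions.

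Let $\hgt(\tau)=\max_{\gamma\in\operatorname{SL}_2(\Z)}\operatorname{Im}\gamma\tau$. Suppose that $b$ is supported in $[-1,1]^n$, with bounded derivatives up to a sufficiently large order $N_0$. If $b'$ is a translate of $b$ multiplied by a character $e(\xi\cdot\nu)$, then
\begin{equation}\label{height}
\Theta_m(g;b')\ll\hgt(g\,i)^{n/4}.
\end{equation}
Indeed, we may assume that $g=n_xa_Yg_0$, with $Y=\hgt(g\,i)\geq\sqrt3/2$ and $g_0$ fixing $i$. The operator $\omega(g_0)$ normalizes the group of translations and modulations, so $\omega(g_0)b'(\nu)\ll(1+|\nu-\nu'|)^{-n-1}$ for some $\nu'$. Now use \eqref{horo}.

We apply Lemma \ref{approx} with this $N_0$ and with $\eps=1/(n+8)$. Part (a) and \eqref{height} give
\begin{equation}\label{sup}
\Theta_m(g;\phi_T)\ll T^\eps\qquad\text{for $g$ in a compact set.}
\end{equation}

\begin{lemma}\label{measure}
Let $R\geq T$ be a power of $2$ and $y=R^{-2}$. Then $\Theta_m(n_xa_y;\phi-\phi_T)\ll T^{-2\eps}$ for all $x\in[0,1]$ outside a set of measure $O(T^{-2\eps})$, uniformly in $R$.
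\end{lemma}
\begin{proof}
By telescoping it is enough to prove this with $\phi-\phi_T$ replaced by $\phi_{2T}-\phi_T$ when $T<R$, and as it stands when $T=R$. Split the function by a smooth partition of unity subordinate to the cubes of Lemma \ref{approx}(b). The piece at $U$ contributes
\[
O\bigl(c_UT^{-n/2}\hgt(x+iY)^{n/4}\bigr),\qquad Y=T^2y\leq1.
\]
For $T<R$ this is \eqref{height} after rescaling, and for $T=R$ the sum has only $O(1)$ terms. Let $\Sigma_j(x)$ be the total contribution of the $U$ with $j\leq TQ(U)<j+1$. There are $O(T)$ such sums, the frequencies of $\Sigma_j$ are $(j+O(1))/(Ty)$, and since $s\leq n/2$,
\[
\Sigma_j(x)\ll T^{-1+\eps}\hgt(x+iY)^{n/4}.
\]

If $\hgt(x+iY)>H\geq1$, then $|cx+d|\leq(Y/H)^{1/2}$ for some integers $d$ and $1\leq c\leq(HY)^{-1/2}$. These $x$ have measure $O(1/H)$, and we discard them for $H=T^{2\eps}$. Cut $[0,1]$ into intervals of length $Ty$, and consider one that contains a point $x_0$ which was not discarded. Then $\hgt(x+iY)\ll H(1+|x-x_0|/Y)^2$ for all $x$.

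Let $\rho\geq0$ be a Schwartz function with $\rho\geq1$ on $[-1,1]$ and with compactly supported Fourier transform. With respect to the measure $d\rho=\rho((x-x_0)/(Ty))\,dx$, each $\Sigma_j$ is orthogonal to all but $O(1)$ of the others. So
\[
\int\Bigl|\sum_j\Sigma_j\Bigr|^2d\rho\ll\sum_j\int|\Sigma_j|^2d\rho\ll Ty\cdot T^{-1+2\eps+n\eps}=Ty\cdot T^{-6\eps}.
\]
Adding over the intervals and using Chebyshev's inequality finishes the proof.
\end{proof}

We need the following case of a theorem of Shah \cite[Theorem 1.4]{shah}. Let $\Gamma$ be a lattice in $G$, let $v$ be a unitary character of $\Gamma$, and let $\mathbb T$ be the closure of $v(\Gamma)$. Embed $\Gamma$ in $G\times\mathbb T$ as the graph of $v$, so that $G$ has a dense orbit in $X=\Gamma\backslash(G\times\mathbb T)$. Then the curves $x\mapsto(n_xa_y,1)$, with $x$ in a fixed interval, become equidistributed in $X$ as $y=4^{-j}\to0$.

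\begin{proof}[Proof that (i) implies (ii)]
\emph{Step 1: passing to the group.} Lift $\Phi+c$ to a function $\Psi$ on $G$ of polynomial growth. It satisfies $\mathcal C\Psi=\lambda\Psi$, where $\mathcal C$ is the Casimir operator, normalized to act as $\Delta_k$ in weight $k$. We have $\Psi(\gamma g)=v(\gamma)\Psi(g)$ on a subgroup $\Gamma$ of finite index in $\Mp(\Z)$, and we may assume that $\Gamma$ fixes the $\Theta_{m_j}$.

Let $\psi\in C_c^\infty(0,\infty)$. The dilates of $\W_1$ have no common zero, so we can write $l^{k/2}\psi(l)=\sum_i\eta_i(l)\W_1(t_il)$, a finite sum with $\eta_i\in C_c^\infty(0,\infty)$. Put
\[
\Psi^\psi(g)=\sum_i\int_\R\Psi(gn_xa_{t_i})\,\widehat\eta_i(x)\,dx.
\]
This function is continuous, transforms with $v$, and satisfies $\mathcal C\Psi^\psi=\lambda\Psi^\psi$ as a distribution. Since $\W_l(y)=l^{-n/4}\W_1(ly)$ for $l>0$, the Fourier expansion of $\Phi$ gives
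\begin{equation}\label{agree}
\Psi^\psi(n_xa_y)=\sum_j\Theta_{m_j}(n_xa_y;\phi_j),\qquad\phi_j(\nu)=\psi(Q(\nu))\,Q(\nu)^{-s/2}I_j(\nu),
\end{equation}
where $I_j$ belongs to $(P_j,f_j)$.

Give $z$ the norm $(-Q)^{1/2}$. Then $|\nu_-|=Q(\nu)^{1/2}\sinh\varrho$, so for $\nu$ positive and not exceptional
\[
Q(\nu)^{-s/2}I_j(\nu)=\int_{P_j}f_j(z)\,\delta(\nu_-)\,dz.
\]
The vector $\beta-Z^t\alpha$ is an invertible linear function of $\nu_-$. So this integral is $h^{u_j}(\nu)$, where $u_j$ is $f_j$ times a smooth Jacobian. It is supported in a cone on which $Q(\nu)\asymp\|\nu\|^2$, so $\phi_j$ has the form required in Lemma \ref{approx}. We take $\chi=\psi\circ Q$ on a neighbourhood of the union of the $z^\perp$ with $z\in P_j$. Let $\Theta_T=\sum_j\Theta_{m_j}(\,\cdot\,;\phi_{j,T})$.

By \eqref{agree}, Lemma \ref{measure} and equidistribution, the open set
\[
\{(g,\zeta)\in X\ :\ |\overline\zeta\,\Psi^\psi(g)-\Theta_T(g)|>CT^{-2\eps}\}
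\]
has measure $O(T^{-2\eps})$ if $C$ is large. Together with \eqref{sup} this shows that $\Theta_{2T}-\Theta_T$ has $L^1$-norm $O(T^{-\eps})$ on every compact set. So $\Theta_T$ converges locally in $L^1$, and its limit is a constant multiple of $\Psi^\psi$. Therefore
\begin{equation}\label{limit}
(\mathcal C-\lambda)\Theta_T\to0\qquad\text{as distributions on }G.
\end{equation}

\emph{Step 2: a power of the raising operator kills $\theta$.} Fix $J\geq0$ and let $\Pi$ be the projection onto weight $k+2J$. For $z\in D$, a product of Hermite functions of degree $i$ in $\nu_+$ and $i'$ in $\nu_-$ has weight $k+i-i'$. Let $\ell_a^+(\nu_+)$ and $\ell_b^-(\nu_-)$ be the real orthonormal radial ones, of degrees $2a$ and $2b$. These are Laguerre functions, with $\ell_a^+(0)\asymp(1+a)^{(r-2)/4}$ and $\ell_b^-(0)\asymp(1+b)^{(s-2)/4}$. Put
\[
\Xi_{a,b}(g)=(\mathcal C-\lambda)\sum_j\int_{P_j}f_j(z)\,\Theta_{m_j}(g;\ell_a^+\ell_b^-)\,dz.
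\]
Then $\Xi_{a,b}(g)\ll_g(1+a+b)^{C_0}$, with $C_0$ independent of $g$. Up to non-zero constants, $\Xi_{0,0}$ is the lift of $\theta$, and $\Xi_{J,0}$ is the result of raising it $J$ times.

By definition $\phi_{j,T}=\int_{P_j}f_j(z)\phi_T^z\,dz$, where $\phi_T^z$ tends to $\psi(Q(\nu_+))\delta(\nu_-)$ as a distribution. The $\phi_T^z$ have bounded support, and each of their $\nu_+$-derivatives is bounded in $L^1$. So their Hermite coefficients decrease rapidly in $i$, uniformly in $i'$, $T$ and $z$. As $\Pi$ keeps only the terms with $i=i'+2J$, we get
\[
\Pi\phi_T^z\longrightarrow\sum_{b\geq0}\langle\psi\circ Q,\ell^+_{b+J}\rangle\,\ell_b^-(0)\ \ell_{b+J}^+\ell_b^-
\]
in the Schwartz space, boundedly in $z$. Apply $\Pi$ to \eqref{limit}. Since $\psi$ is arbitrary, we find that for each $g$ the radial tempered distribution
\[
\sum_{b\geq0}\ell_b^-(0)\,\Xi_{b+J,b}(g)\,\ell_{b+J}^+
\]
on $\R^r$ is supported at the origin. It is therefore a polynomial in the harmonic oscillator applied to $\delta$, and its coefficient of $\ell_a^+$ is $\ell_a^+(0)p(a)$ for a polynomial $p$. The degree of $p$ is at most $C_0+n$, and $p$ vanishes at $0,1,\dots,J-1$. For $J>C_0+n$ this forces $p=0$, and so $\Xi_{J,0}=0$.

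\emph{Step 3.} Suppose that $\theta\neq0$. Its last non-zero raising has some weight $k'\geq k\geq0$ and is killed by $R_{k'}$. So it equals $y^{-k'/2}\overline{H(\tau)}$, where $H$ is a holomorphic modular form of weight $-k'$ with polynomial growth at the cusps. This is possible only if $k'=k=0$ and $\theta$ is constant. But as $y\to\infty$, $\theta$ is a multiple of $y^{n/4}$ plus an exponentially small term. Hence $\theta=0$.
\end{proof}

\section{An example: a hyperbolic triangle}\label{example}
Take $Q(\nu)=\nu_1^2+\nu_2^2-3\nu_0^2$, let $m$ be the characteristic function of $\Z^3$, and let $f=1$. Then $k=\frac12$ and $\lambda=\lambda_0=\frac3{16}$. For $0<c\leq1$ let $P$ be the triangle $0\leq\nu_2\leq\nu_1\leq c\nu_0$. The coefficient of $\W_{-l}(y)e(-lx)$ in $\Phi$, for $l>0$, is the coefficient of $q^l$ in
\[
2\sideset{}{^*}\sum_{0\leq\nu_2\leq\nu_1\leq c\nu_0}q^{3\nu_0^2-\nu_1^2-\nu_2^2}.
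\]
For $c=1$ the reflections in the three sides preserve $\Z^3$. The one in the side $\nu_1=\nu_0$ is $\nu\mapsto(2\nu_0-\nu_1,3\nu_0-2\nu_1,\nu_2)$. So $\partial\Theta_m=0$ on each side, the shadow vanishes, and $\Phi$ is a Maass form. It is one of Siegel's integrals \cite{siegel}.

For $c<1$ the series has no term $q^1$. The coefficient of $e(-x)$ in $\hP$ is positive, because $Q(1,1,1)=-1$ and all integrands are positive. So $\Phi\neq\hP$, and by Theorem \ref{converse} no choice of constant term, subgroup of finite index and unitary multiplier system makes $\Phi$ modular.

\section{A complete family of Maass waveforms}\label{family}
We now prove Theorem \ref{all}. Let $\mathcal T$ be the span of the $\hP_m^{P,f}$ with $m$ periodic. If a cusp form of eigenvalue $\lambda$ lies in $\mathcal T$, its shadow is zero. So by Theorem \ref{converse} it is enough to show that $\mathcal T$ contains all congruence cusp forms of weight $k$ and eigenvalue $\lambda$. The theta lift gives them as integrals over non-compact polyhedra, and the main work is to remove the cusps.

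Put $d=n-2=2k$. The form $Q$ is isotropic over $\Q$, and any rational isotropic line is the $a$-axis in rational coordinates $(a,v,b)$ with $Q=Q_0(v)-ab$ and $Q_0$ positive definite. We identify $(\xi,t)\in\R^d\times\R_{>0}$ with the line through $(t^2+Q_0(\xi),\xi,1)$. This is the upper half-space model of $D$, with $|\xi|^2=Q_0(\xi)$. Define $\widehat m$ by the identity of distributions $\sum_am(a,v,b)\delta_a=\sum_l\widehat m(l,v,b)e(l\,\cdot)$. Then $m\mapsto\widehat m$ is a bijection on periodic functions, and Poisson summation in $a$ gives, as in \cite[\S5]{borcherds},
\begin{equation}\label{poisson}
\begin{split}
\Theta_m(\tau,(\xi,t))=t\,y^{k/2}&\sum_{b,l}e^{-\pi t^2|l-b\tau|^2/y}\\
&\times\sum_v\widehat m(l,v,b)\,e\bigl(\tau Q_0(v-b\xi)+lB(v-\tfrac12b\xi,\xi)\bigr).
\end{split}
\end{equation}
In particular $\Theta_m=O(t)$ as $t\to\infty$.

Let $\mathcal E$ be the space of eigenfunctions
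\[
f(\xi,t)=\sum_{\eta\neq0}c(\eta)\,(|\eta|t)^{d/2}K_{2\mu}(4\pi|\eta|t)\,e(B(\eta,\xi)),
\]
where $\eta$ runs through some lattice in $\Q^d$ and $c$ is polynomially bounded. A \emph{chimney} over a Euclidean polytope $\Sigma\subset\R^d$ is the part of $\Sigma\times\R_{>0}$ above a hemisphere whose base contains $\Sigma$ in its interior. Two chimneys over $\Sigma$ differ by compact polytopes.

For $m$ periodic and $f\in\mathcal E$, take a lattice of rational translations that fixes both, and let $\Sigma$ be a fundamental parallelepiped. Define
\[
\mathcal J(m,f)=\frac1{\operatorname{vol}\Sigma}\int_{\text{chimney over }\Sigma}f(z)\,\Theta_m(\tau,z)\,dz\pmod{\mathcal T}.
\]
Cutting and translating shows that this class does not depend on the choices, so $\mathcal J$ is bilinear. If a rational isometry $g$ of $Q$ acts on the half-space as a Euclidean similarity with ratio $\rho(g)$, then
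\begin{equation}\label{equiv}
\mathcal J(m\circ g,f\circ g)=\rho(g)^d\mathcal J(m,f).
\end{equation}

\begin{lemma}\label{cusp}
We have $\mathcal J(m,f)=0$ for all periodic $m$ and all $f\in\mathcal E$.
\end{lemma}
\begin{proof}
Diagonalize $Q_0$ over $\Q$. After splitting $f$ into finitely many parts, we may assume that there is a coordinate plane on which all frequencies $\eta$ of $f$ have a non-zero component $\eta'$. Write $v=(v',v'')$ accordingly. Identify the plane with an imaginary quadratic field $E$, with ring of integers $\mathcal O$, so that $Q_0(v')=c_0|v'|^2$. Then
\[
Q=Q_0(v'')-c_0\det X,\qquad X=\begin{pmatrix}a/c_0&v'\\ \overline{v'}&b\end{pmatrix},
\]
and $h\in\operatorname{SL}_2(E)$ acts as the rational isometry $X\mapsto hX\overline h^t$. An upper triangular $h$ with first diagonal entry $\alpha$ acts as a similarity with ratio $|\alpha|^2$, whose linear part multiplies $\xi'$ by $\alpha^2$.

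Let $L$ be the sum of the lattice of Hermitian matrices over $\mathcal O$ and a lattice in the $v''$-space. Choose $N$ such that $m$ is a function on $N^{-1}L/NL$. By the Chebotarev density theorem there is a split prime $p=\varpi\overline\varpi$ with $\varpi\in\mathcal O$ and $\varpi\equiv1\pmod{N^2}$. Let $\mathcal R$ be the set of the matrices
\[
h=\varpi^{-1}\begin{pmatrix}\varpi^i&\beta\\0&\varpi^{2-i}\end{pmatrix},\qquad i=0,1,2,
\]
where $\beta\in N^2\mathcal O$ runs through representatives modulo $\varpi^{2-i}$. We claim that
\begin{equation}\label{hecke}
\sum_{h\in\mathcal R}m\circ h=\sum_{h\in\mathcal R}m\circ\overline h,
\end{equation}
which is a form of Eichler's commutation relation for Hecke operators.

Indeed, $m$ is the product of a function on $N^{-1}L[1/p]/NL[1/p]$ and the characteristic function of the $p$-integral vectors. The first factor is fixed by all $h$ and $\overline h$, as these are congruent to $1$ modulo $N^2$. For the second, embed $E$ in $E_\varpi=\Q_p$. Then $\overline h\in\operatorname{GL}_2(\Z_p)$, so we must show that the number of $h\in\mathcal R$ with $hX\in M_2(\Z_p)$ is the same for $X$ and $X^t$. The matrices $\varpi h$ represent the integral matrices with determinant in $p^2\Z_p^\times$, modulo $\operatorname{GL}_2(\Z_p)$ on the left. So this number depends only on the elementary divisors of $X$, and \eqref{hecke} follows.

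Let $h_0=\operatorname{diag}(\varpi,\varpi^{-1})$ be the element with $i=2$. For $f_1\in\mathcal E$, pair \eqref{hecke} with $f_1\circ h_0$, use \eqref{equiv}, and isolate the term $h=h_0$ on the left. We get
\[
\mathcal J(m,f_1)=\mathcal J\Bigl(m,\sum_gc_g\,f_1\circ g\Bigr).
\]
Here the $c_g$ are constants, and $g$ runs through the matrices $h_0h^{-1}$ with $h\neq h_0$ and all $h_0\overline h^{-1}$. Their first diagonal entries are $\alpha=\varpi^2$, $\varpi$, $\varpi\overline\varpi$ and $\varpi/\overline\varpi$.

Fix a lattice of rational translations that preserves $m$ and $f$, and let $\Lambda$ be its dual. Averaging the second argument over these translations does not change $\mathcal J(m,\cdot)$, and it deletes the frequencies outside $\Lambda$. Let $Vf_1$ be the average of $\sum_gc_g\,f_1\circ g$. Then $\mathcal J(m,f_1-Vf_1)=0$.

Composition with $g$ moves the coefficient at $\eta$, up to a phase, to a frequency with component $\overline\alpha^2\eta'$. This raises the $\overline\varpi$-adic valuation by at least $2$. So for each frequency of $V^jf$ the component $\eta'$ is a non-zero element of $\overline\varpi^{2j}$ times a fixed fractional ideal, and hence $|\eta|\gg p^j$. Composition with $g$ never decreases $|\eta|$, so the coefficients of $V^jf$ are $O(C^j|\eta|^C)$ for some $C$. It follows that $f_1=\sum_{j\geq0}V^jf$ has polynomially bounded coefficients. Thus $f_1\in\mathcal E$ and $f=f_1-Vf_1$, which proves the lemma.
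\end{proof}

The next lemma concerns the classical theta lift; see \cite{LNP} for the case of level one. We write $\langle\ ,\ \rangle$ for the Petersson product, normalized so that it does not depend on the level.

\begin{lemma}\label{lift}
Let $F\neq0$ be a congruence cusp form of weight $k$ and eigenvalue $\lambda\neq\frac k2(1-\frac k2)$. For periodic $m$ put $f_m(z)=\langle F,\Theta_m(\cdot,z)\rangle$. Then $\Delta_Df_m=\lambda f_m$, and $f_m\in\mathcal E$ at every rational isotropic line. Moreover $f_m\neq0$ for some $m$.
\end{lemma}
\begin{proof}
The first claim follows from $\Delta_D\Theta_m=\Delta_k\Theta_m$. The term $b=l=0$ of \eqref{poisson} is $ty^{k/2}$ times a holomorphic theta series. It has eigenvalue $\frac k2(1-\frac k2)$, so it is orthogonal to $F$. On the standard fundamental domain, and for $t\geq1$, the other terms add up to $O(ty^Ce^{-ct^2/y})$. The same holds for the $\Mp(\Z)$-translates of $\Theta_m$. As $F$ decays exponentially in $y$, the function $f_m$ decays exponentially in $t$. It is invariant under an arithmetic group, whose cusps are the rational isotropic lines, so it is bounded. Its Fourier expansion therefore has no constant term and bounded coefficients $c(\eta)$.

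Suppose that all $f_m$ vanish. In \eqref{poisson} take $\xi=0$ and $\widehat m=m_0(v)m_1(b,l)$, where $m_0$ is the characteristic function of a lattice. Let $\theta_0=y^{k/2}\sum_vm_0(v)e(\tau Q_0(v))$, and choose $N\geq3$ such that $F\overline{\theta_0}$ is invariant under $\Gamma(N)$. By varying $m_1$ and $t$ and using M\"obius inversion, we can restrict the sum over $(b,l)$ to coprime pairs congruent to $(0,1)$ modulo $N$. So $F\overline{\theta_0}$ is orthogonal to $\sum_{\gamma\in\Gamma(N)_\infty\backslash\Gamma(N)}e^{-\pi t^2/\operatorname{Im}\gamma\tau}$ for all $t>0$. Unfolding and the injectivity of the Laplace transform give $\int_0^NF\overline{\theta_0}\,dx=0$ for all $y$.

Write $F=\sum_lF_l(y)e(lx)$. Letting $y\to\infty$, we find that $F_l=0$ whenever the lattice represents $l$. Since $d\geq4$, the form $Q_0$ represents every positive rational number over $\Q$. Hence $F_l=0$ for all $l>0$.

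With the lowering operator $L_k=-iy\partial_x+y\partial_y-\frac k2$ we have $-2iy\partial_x=k+L_k-R_k$, so
\[
4\pi y\sum_ll\,|F_l(y)|^2=\frac1N\int_0^N(kF+L_kF-R_kF)\overline F\,dx.
\]
The bounded functions $\overline FL_kF$ and $\overline FR_kF$ have weights $-2$ and $2$, so their lifts to the group have mean zero. By the equidistribution of horocycles, the right hand side tends to $k$ times the mean of $|F|^2$ as $y=4^{-j}\to0$. This is positive, while the left hand side is not, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Let $\mathcal B$ be the space of cusp forms of eigenvalue $\lambda$ in $\mathcal T$. It is stable under $\Mp(\Z)$, and hence under the orthogonal projection onto each level. The cusp forms of a given level and eigenvalue form a finite-dimensional space. So it suffices to show that no congruence cusp form $F\neq0$ of eigenvalue $\lambda$ is orthogonal to $\mathcal B$.

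Take $m$ with $f_m\neq0$, as in Lemma \ref{lift}. Let $\Gamma'$ be a neat arithmetic group of isometries of $Q$ that fixes $m$, so that the stabilizers of its cusps consist of translations. Put
\[
\Psi(\tau)=\int_{\Gamma'\backslash D}f_m(z)\,\Theta_m(\tau,z)\,dz.
\]
The group $\Gamma'$ has a convex fundamental polyhedron of finite volume with finitely many sides \cite{GR}. This is the union of a compact polytope and finitely many chimneys. Up to compact polytopes, the chimneys at equivalent cusps can be cut and moved by $\Gamma'$ into one chimney over a fundamental parallelepiped. So Lemma \ref{cusp} shows that $\Psi\in\mathcal T$.

Green's formula on $\Gamma'\backslash D$ gives $\Delta_k\Psi=\lambda\Psi$, since $f_m$ decays exponentially at the cusps. By Theorem \ref{converse} the function $\Psi$ is then a cusp form, that is, $\Psi\in\mathcal B$. Finally $\langle\Psi,F\rangle=\int_{\Gamma'\backslash D}|f_m|^2>0$.
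\end{proof}

\begin{thebibliography}{99}
\bibitem{ADH} G. Andrews, F. Dyson and D. Hickerson, \emph{Partitions and indefinite quadratic forms}, Invent.\ Math.\ \textbf{91} (1988), pages 391--407.
\bibitem{borcherds} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent.\ Math.\ \textbf{132} (1998), pages 491--562.
\bibitem{BCN} K. Bringmann, W. Craig and C. Nazaroglu, \emph{Precision asymptotics for partitions featuring false-indefinite theta functions}, arXiv:2409.17818.
\bibitem{BLR} K. Bringmann, J. Lovejoy and L. Rolen, \emph{On some special families of $q$-hypergeometric Maass forms}, arXiv:1603.01783.
\bibitem{BN} K. Bringmann and C. Nazaroglu, \emph{Quantum modular forms from real-quadratic double sums}, arXiv:2205.02643.
\bibitem{CM} F. Cellarosi and J. Marklof, \emph{Quadratic Weyl sums, automorphic functions, and invariance principles}, arXiv:1501.07661.
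\bibitem{cohen} H. Cohen, \emph{$q$-identities for Maass waveforms}, Invent.\ Math.\ \textbf{91} (1988), pages 409--422.
\bibitem{FK} J. Funke and S. Kudla, \emph{Mock modular forms and geometric theta functions for indefinite quadratic forms}, J. Phys.\ A \textbf{50} (2017), 404001.
\bibitem{GR} H. Garland and M. S. Raghunathan, \emph{Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie groups}, Ann.\ of Math.\ \textbf{92} (1970), pages 279--326.
\bibitem{KRW} M. Krauel, L. Rolen and M. Woodbury, \emph{On a relation between certain $q$-hypergeometric series and Maass waveforms}, arXiv:1512.04452.
\bibitem{LNP} Y. Li, H. Narita and A. Pitale, \emph{An explicit construction of non-tempered cusp forms on $O(1,8n+1)$}, arXiv:1806.10763.
\bibitem{LR} Y. Li and C. Roehrig, \emph{Mock Maass forms revisited}, arXiv:2304.10797.
\bibitem{maass} H. Maass, \emph{\"Uber die r\"aumliche Verteilung der Punkte in Gittern mit indefiniter Metrik}, Math.\ Ann.\ \textbf{138} (1959), pages 287--315.
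\bibitem{MW} J. Marklof and M. Welsh, \emph{Bounds for theta sums in higher rank I}, arXiv:2108.01040.
\bibitem{shah} N. Shah, \emph{Limit distributions of expanding translates of certain orbits on homogeneous spaces}, Proc.\ Indian Acad.\ Sci.\ Math.\ Sci.\ \textbf{106} (1996), pages 105--125.
\bibitem{shintani} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math.\ J. \textbf{58} (1975), pages 83--126.
\bibitem{siegel} C. L. Siegel, \emph{Indefinite quadratische Formen und Funktionentheorie I}, Math.\ Ann.\ \textbf{124} (1951), pages 17--54.
\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math.\ \textbf{1834}, Springer, Berlin (2004).
\bibitem{zwegers} S. Zwegers, \emph{Maass waveforms arising from $\sigma$ and related indefinite theta functions}, arXiv:1002.1175; published as \emph{Mock Maass theta functions}, Q. J. Math.\ \textbf{63} (2012), pages 753--770.
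\end{thebibliography}
\end{document}
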